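\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ff}{{\bf f}}
\begin{document}

\title{On the Conductance of a Strongly Interacting Wire with Leads:\\
Non-Renormalization without the Tomonaga-Luttinger Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujimoto and Kawakami argued that interactions with large momentum transfer do not renormalize the conductance, provided that the system remains a Tomonaga-Luttinger (TL) liquid. We remove this proviso for spinless fermions with a singular convex repulsion of arbitrary strength, and we include the leads. Starting from the many-body Schr\"odinger operator, we prove that the Kubo conductance converges to that of an inhomogeneous TL liquid when the interaction and the gate potential vary slowly. Its dc limit is $e^2/h$ if the interaction dies out in the leads, and is $e^2/h$ for any leads if the current is referred to Kawabata's renormalized field. The central point is that sliding through the contacts is a positive approximate zero mode.
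\end{abstract}
\maketitle

Kawabata showed that the conductance of the TL model keeps its free value once the current is referred to the renormalized field \cite{kawabata}. Fujimoto and Kawakami extended this to interactions with large momentum transfer, on the premise that these are irrelevant at the TL fixed point \cite{fk}. Another account of the observed quantization \cite{exp} attaches free leads and lets the TL parameters depend on position \cite{leads}. Both accounts take the TL description as an input, as do later exact treatments \cite{exact}. For nonintegrable microscopic Hamiltonians, the TL response has been established at weak coupling and with translation invariance \cite{rg}. Leads bring a further difficulty. A varying interaction generates backscattering, which the position-dependent TL model omits, and a functional renormalization group study finds that this lowers the conductance by an amount depending on the smoothness of the contacts \cite{janzen}. To our knowledge, it has not been proved for a strong short-range interaction that smooth contacts give $e^2/h$. In this paper we give such a proof. We neither linearize the dispersion nor assume a fixed point.

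We begin by specifying the model. We put $\hbar=m=e=1$, so that $e^2/h=1/2\pi$. Consider an odd number $N$ of spinless fermions on a ring of length $\Lambda=\lambda L$. Here $L$ is the length over which the system varies, and we let $L\to\infty$ with $N/L\to\cN>0$. We label the particles so that $x_j<x_{j+1}$ and $x_{j+N}=x_j+\Lambda$, and take
\begin{equation}
{\cal H}=-\frac12\sum_{j=1}^N\partial_j^2+W,\qquad
W=\sum_{j=1}^N\Big[V(x_j/L)+\sum_{r\ge1}v\Big(\int_{x_j}^{x_{j+r}}\kappa(x/L)\,dx\Big)\Big].
\label{ham}
\end{equation}
The smooth $\lambda$-periodic functions $V(X)$ and $\kappa(X)>0$ are the gate potential and the inverse range of the interaction. Near $X=x/L$ the pair potential is $u(X,y)=v(\kappa(X)y)$, so a region of large $\kappa$ is a nearly free lead. We assume that $v$ is smooth and that, for some $\nu>2$ and $c>0$,
\begin{equation}
v''(y)\ge c\,y^{-\nu-2},\qquad |v^{(k)}(y)|\le C_k\,y^{-\nu-k}\qquad(y>0,\ k\ge0).
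\label{pot}
\end{equation}
The strength of $v$ is unrestricted. Examples are the dipolar repulsion, and the Yukawa or gate-screened Coulomb repulsion with any positive multiple of $y^{-3}$ added. We also assume
\begin{equation}
\max V<\epsilon_0,
\label{gate}
\end{equation}
where $\epsilon_0$ is the limiting (Thomas-Fermi) energy per particle for $v=0$. This holds for $V=0$. For long leads it allows any well, and any barrier below a third of the free Fermi energy.

Let $\cE(X,\ell)$ be the ground-state energy per particle of the infinite uniform liquid with pair potential $u(X,\cdot)$ and spacing $\ell$, including the constant $V(X)$. Let $n(X)=1/\ell(X)$ minimize $\int n\,\cE(X,1/n)\,dX$ with $\int n\,dX=\cN$, and define
\begin{equation}
S(X)=\ell^3\,\partial_\ell^2\cE,\qquad K(X)=\pi\sqrt{n/S}.
\end{equation}
Now apply to the ground state the electric field $L^{-1}f(x/L)e^{zt/L}$ with ${\rm Re}\,z>0$. Let $G_L[g,f](z)$ be the linear response of the current at $t=0$, averaged with the weight $L^{-1}g(x/L)$. We shall prove that $\cE$ is $C^2$, that $n$ and $S$ are positive, and that for all smooth real $f$ and $g$,
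\begin{equation}
\lim_{L\to\infty}G_L[g,f](z)=z\int dX\;g\,\Big(\frac{z^2}{n}-\partial_XS\,\partial_X\Big)^{-1}f .
\label{main}
\end{equation}
The right side is the response of the liquid postulated in Ref.~\cite{leads}, with TL parameter $K(X)$ and velocity $\sqrt{nS}$. The dc conductance will be read off at the end.

We first determine the local structure of the ground state, and then bound the response from below and from above. For the uniform liquid we adapt ideas from the theory of convex interfaces: the coupling of Funaki and Spohn, and the homogenization and cell formulas of Naddaf and Spencer and of Armstrong and Wu \cite{interface}. Our trial fields are suggested by the Bou\'e-Dupuis formula \cite{bd}. These methods do not suffice for (\ref{ham}), because $W$ is not convex. The sliding mode will take the place of convexity.

Our first task is to bound the gaps $y_j=x_{j+1}-x_j$ uniformly in $L$. Below, $c$ and $C$ are positive constants independent of $L$. For any $N$, let $\psi>0$ and $E_N$ be the Dirichlet ground state and energy in the ordered region. For odd $N$ this is the fermion ground state. The average $\av{\cdot}$ with weight $\psi^2$ is invariant under the relabeling $\tau:j\to j+1$.

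To add a particle, multiply $\psi$ by a Lipschitz function that vanishes when the new particle is within $\Lambda/8N$ of another, and equals one beyond twice this distance. The squared norm of this state is at least $\Lambda/2$, and the added kinetic and potential terms are at most $CN$. Hence $E_{N+1}\le E_N+C$. On the other hand, ${\cal H}$ is at least $E_{N-1}$ plus the terms involving one given particle, and the average of those terms is at least $E_N/N$. With (\ref{pot}) and (\ref{gate}), this gives $|E_{N+1}-E_N|\le C$ and
\begin{equation}
{\cal H}-E_N\ge c\,y_0^{-\nu}-C,\qquad E_{N+1}-E_N\ge\max V+c .
\label{addrem}
\end{equation}
The expectation of ${\cal H}-E_N$ in a state $\chi(y_0)\psi$ is $\av{\chi'^2}$. Insert a bounded truncation of $\chi=y^{-k}$ in the first inequality. Since $\nu>2$, the term $k^2y^{-2}\chi^2$ is absorbed at small $y$, and all negative moments of $y_0$ are bounded. By Jensen's inequality, $Y_r=x_r-x_0$ obeys $Y_r^{-k}\le r^{-k-1}\sum_{i=0}^{r-1}y_i^{-k}$ for $k>0$.

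Next take a state supported in $y_0\ge R$, and add a particle in a packet occupying $(x_0+R/4,x_0+3R/4)$. This costs at most $\max V+O(R^{-2})$ plus its interaction with the others. The nearest $\sqrt R$ particles on each side contribute $O(R^{1/2-\nu})$. By the two bounds just obtained, the rest contribute at most $CR^{(1-\nu)/2}({\cal H}-E_N+C)$. The total cannot lie below $E_{N+1}$. The second inequality in (\ref{addrem}) therefore gives ${\cal H}-E_N\ge c$ on such states, once $R$ is a large constant. Taking $\chi=(y-R)_+^k$ with $k=1,2,\dots$ bounds all positive moments by induction. Thus
\begin{equation}
\av{Y_r^k}\le C_k\,r^k\qquad\text{for every real }k.
\label{mom}
\end{equation}
These bounds make all sums over $r$ below converge uniformly, and they justify the integrations by parts \cite{reg}.

We represent the ground state by a diffusion in imaginary time, which $t$ denotes from now on. Put $b=\nabla\ln\psi$, $U_{ij}=-\partial_ib_j$ and $\cG=\frac12\nabla^2+b\cdot\nabla$, so that $-\cG=\psi^{-1}({\cal H}-E_N)\psi$. Let $x(t)$ be the stationary solution of $dx=b\,dt+dB$, where the $B_j$ are independent Brownian motions. We use $\av{\cdot}$ for this process as well. Differentiating the Schr\"odinger equation once and twice gives
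\begin{equation}
\cG b=\nabla W,\qquad \cG U=U^2-W'',
\label{ric}
\end{equation}
where $W''$ is the Hessian. Integration by parts gives $\av{|\nabla b_0|^2}=-2\av{b_0\partial_0W}$, $2\av{b_0b_i}=\av{U_{0i}}$ and $2\av{b_0^4}=3\av{b_0^2U_{00}}$. Since $\av{(\partial_0W)^2}\le C$, the Schwarz inequality yields $\av{|\nabla b_0|^2}\le C$ and
\begin{equation}
\av{b_0^4}\le C,\qquad \av{|b_0(t)-b_0(0)|^2}\le C|t|,\qquad
\Big|\frac1R\sum_i\av{b_0b_i}\Big|\le \frac{C}{\sqrt R},
\label{bb}
\end{equation}
where the sum runs over any $R\le N$ consecutive labels.

By (\ref{mom}) and (\ref{bb}), the variable $X=x_0(0)/L$ and the processes $B_j,b_j,y_j$ converge along a subsequence in their finite-dimensional distributions, together with the second moments of $b$ and all moments of $y^{\pm1}$. Write $\alpha$ for the limit of $b$. We identify a stationary field with its value at $j=t=0$, and put
\[
\Delta_r=\tau^r-1,\qquad \Delta=\Delta_1,\qquad \sigma_r=u_y(X,Y_r),\qquad p=\sum_rr\sigma_r .
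\]
Conditioned on $X$, the limit is stationary in $j$ and $t$, the future increments of $B$ are independent of the past, the spatial average of $\alpha$ is zero, and
\begin{equation}
dy=\Delta\alpha\,dt+d\Delta B,\qquad
d\alpha=\sum_r(\tau^{-r}-1)\sigma_r\,dt+d(\text{martingale}).
\label{state}
\end{equation}
We call a process with these properties and with finite moments as above a local state. A bar denotes the ergodic average over $j$ and $t$. By the first equation, $\bar y$ is also the spatial average at fixed $t$. Uniform rings with fixed $X$ and spacing $\ell$ produce local states in the same way.

We call stationary non-anticipating fields $(A,F)$ a closed pair if $\dot F=\Delta A$, and we put $F_r=\sum_{i=0}^{r-1}\tau^iF$. Such a pair has a potential $\zeta(j,t)$, with $\zeta(0,0)=0$, time derivative $A$ and spatial difference $F$. For a square-integrable closed pair with $\bar A=0$, we claim that
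\begin{equation}
\Big\langle\alpha A+\sum_r\sigma_rF_r\Big\rangle=\av{p\bar F}.
\label{el}
\end{equation}
Indeed, for a non-anticipating stationary $\varphi$ with $\varphi,\dot\varphi\in L^2$, stationarity of $\av{\alpha\varphi}$ and (\ref{state}) give $\av{\alpha\dot\varphi+\sum_r\sigma_r\Delta_r\varphi}=0$. Take for $\varphi$ minus the average of $\zeta$ over $0\le j<R$, $-R\le t\le0$. Then $\dot\varphi$ and $\Delta_r\varphi$ are $A$ and $F_r$ minus their box averages. The mean ergodic theorem gives (\ref{el}) as $R\to\infty$.

Two local states driven by the same $B$ differ by a closed pair. Applying (\ref{el}) to each and subtracting, we find
\begin{equation}
\Big\langle(\alpha-\alpha')^2+\sum_r(\sigma_r-\sigma_r')(Y_r-Y'_r)\Big\rangle=\av{(p-p')(\bar y-\bar y')}.
\label{mono}
\end{equation}
For equal $X$, strict convexity of $u$ makes the left side positive unless the states coincide.

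Consider now a limit of uniform rings. On the ring, multiply the first equation in (\ref{ric}) by
\[
R^{-1}\sum_{i=0}^{R-1}(x_{j+i}-(j+i)\ell)-N^{-1}\sum_{i=1}^N(x_i-i\ell),
\]
sum over $j$, and integrate by parts. Since $\sum_jb_j=0$, the result is
\[
\sum_r\Big\langle\sigma_r\,\frac1R\sum_{i=0}^{R-1}\tau^i(Y_r-r\ell)\Big\rangle=\frac1R\sum_{i=0}^{R-1}\av{b_0b_i}.
\]
Letting $N\to\infty$ and then $R\to\infty$, we obtain $\av{p(\bar y-\ell)}=0$ from (\ref{bb}). Take two copies of the limit that are conditionally independent given $B$. They remain local states for their joint past, because the conditional law of the past of each copy depends only on the past of $B$. Since $B$ is ergodic, $\av{\bar y|B}=\ell$, and so $\av{p\bar y'}=\ell\av p$. The right side of (\ref{mono}) therefore vanishes, and the copies coincide. Hence the limit is a function of $B$, and $\bar y=\ell$.

We have constructed a local state for each $(X,\ell)$. By (\ref{mono}), every local state conditioned on $\bar y=\ell$ equals this one. In particular the thermodynamic limit exists, and $\cE=V+\av{\alpha^2/2+\sum_ru(X,Y_r)}$. Equations (\ref{mono}) and (\ref{mom}) also show that $\alpha$ is continuous in $(X,\ell)$ in $L^2$, and that $y^{\pm1}$ is continuous in every $L^k$. Convexity and (\ref{el}) give
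\[
\cE(X',\ell')-\cE(X,\ell)\ge(\ell'-\ell)\av p+V(X')-V(X)+\sum_r\av{u(X',Y_r')-u(X,Y'_r)} .
\]
Exchanging the two points and using continuity, we get
\begin{equation}
\partial_\ell\cE=\av p,\qquad \partial_X\cE=V'+\sum_r\av{u_X(X,Y_r)}.
\label{grad}
\end{equation}

The second derivatives are given by a cell problem. Let $a_r,\beta_r,\gamma_r$ be $u_{yy},u_{Xy},u_{XX}$ at $(X,Y_r)$. On closed pairs that are functions of $B$, use the squared norm $\av{|A|^2+\sum_ra_r|F_r|^2}$. Define the quadratic form
\begin{equation}
M(h,k)=\inf\Big\langle A^2+\sum_r\big(a_rF_r^2+2\beta_rF_rh+\gamma_rh^2\big)\Big\rangle+V''h^2,
\label{cell}
\end{equation}
where the infimum is over real pairs of finite norm with $\av A=0$ and $\av F=k$. By (\ref{pot}) and (\ref{mom}), the quantities $\sum r^2a_r$, $\sum\beta_r^2/a_r$, $\sum|\gamma_r|$ and $1/a_1$ have all moments. Hence the norm controls $F$ in $L^{3/2}$, and $M(0,1)\ge1/\av{1/a_1}>0$. We need two properties of this problem.

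(i) Every pair of zero mean is a limit in norm of pairs $(\dot\varphi,\Delta\varphi)$, where $\varphi$ is a bounded function of the past of finitely many $B_j$ and $\dot\varphi\in L^2$. It suffices to treat real pairs. Let $\rho_R(j,t)$ be a smooth probability weight of width $R$ supported in $t<0$, and let $\Theta$ clip its argument to $[-\varepsilon R,\varepsilon R]$. Put $\varphi=\sum_j\int dt\,\rho_R(j,t)\Theta(-\zeta(j,t))$. Differentiating $\Theta$ and $\rho_R$ in turn gives
\[
\dot\varphi=\omega_0A+O(\varepsilon),\qquad \Delta_r\varphi=\omega_rF_r+O(\varepsilon r),\qquad 0\le\omega_r\le1,
\]
with uniform error bounds. The ergodic theorem gives $\av{|\zeta(j,t)|}=o(|j|+|t|)$, so $\omega_r\to1$ in probability as $R\to\infty$. By dominated convergence, the error in norm is then $O(\varepsilon)$. Conditioning $\varphi$ on $B_j$ with $|j|\le J$, for large $J$, completes the approximation.

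(ii) $M$ is continuous under convergence in probability of the coefficients, provided their moment bounds are uniform. The upper limit follows from (i) with a fixed $\varphi$. For the lower limit, take weak limits of near-minimizers in $L^2\times L^{3/2}$. Closedness and the means are preserved. Moreover $\sqrt{a_r}F_r$ converges weakly and $\beta_r/\sqrt{a_r}$ strongly in $L^2$, so the functional is lower semicontinuous.

Now let $(A,F)=(\alpha'-\alpha,y'-y)$ be the difference of the states at $(X+h,\ell+k)$ and $(X,\ell)$. Average the coefficients in (\ref{cell}) along the segment joining $(X,Y_r)$ to $(X+h,Y_r')$, which preserves the moment bounds. Then $\sigma'_r-\sigma_r=a_rF_r+\beta_rh$, and the difference of $u_X$ is $\beta_rF_r+\gamma_rh$. By (\ref{el}) and (i), $(A,F)$ minimizes the averaged problem. Pairing it with constant pairs and using (\ref{grad}), we see that the matrix of the averaged form maps $(h,k)$ to the difference of the gradients of $\cE$. By (ii), $\cE$ is therefore $C^2$, and
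\begin{equation}
M(h,k)=(h\,\partial_X+k\,\partial_\ell)^2\cE,\qquad \partial^2_\ell\cE>0 .
\label{hess}
\end{equation}
This argument applies equally to any smooth one-parameter family $u$ whose derivatives obey bounds like (\ref{pot}).

We return to the nonuniform wire and determine $\bar y$. The kinetic energy is at least that of free fermions, and hard rods of length $d<\ell$ provide a trial state. Hence
\begin{equation}
\frac{\pi^2}{6\ell^2}\le\cE-V\le\frac{\pi^2}{6(\ell-d)^2}+C(\kappa d)^{-\nu}.
\label{rods}
\end{equation}
The functional defining $n$ is convex and vanishes at $n=0$. Its Lagrange multiplier $\mu$ is therefore at least the minimal energy per particle, so $\mu\ge\epsilon_0>\max V$. By (\ref{rods}) and (\ref{hess}), $n$ is positive and $C^1$, and it solves $\cE+P\ell=\mu$ with $P(X)=-\partial_\ell\cE$.

For an upper bound on $E_N$, cut the ring into intervals of length $k\ell(X)+2$, with $k$ a fixed integer. In each, put the ground state of a uniform ring of $k$ particles, with its first particle localized in a unit interval. Leave an empty corridor of unit length between blocks. Localization costs $O(1)$ per block, and interactions between blocks cost $C\sum_rr^{1-\nu}=O(1)$ per block. The particle number is off by $O(L/k)+o(L)$, which we correct using $|E_{N+1}-E_N|\le C$. Letting $L\to\infty$ and then $k\to\infty$ gives $\limsup E_N/L\le\int n\cE\,dX=\cN\mu-\int P\,dX$.

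In any local limit, the Riemann sum $\sum_jy_j\chi(x_j/L)$ shows that $\cN\av{\bar y\chi(X)}=\int\chi\,dX$ for smooth $\chi$. Consequently
\[
\lim E_N/L=\cN\av{\cE(X,\bar y)+P(X)\bar y}-\int P\,dX .
\]
By strict convexity, $\cE(X,\bar y)+P(X)\bar y\ge\mu$, with equality only at $\bar y=\ell(X)$. The upper bound forces equality. We conclude that $X$ has density $n/\cN$, that it is independent of $B$, and that the local limit is the state with parameters $(X,\ell(X))$.

We next express the conductance through displacement fields. For $N$-component fields put $(\xi,\xi')=N^{-1}\av{\xi^\dagger\xi'}$. For smooth real $\xi(x)$ of compact support,
\begin{align}
\av{\xi\cdot(-\cG+U)\xi}&=\tfrac12\av{|\nabla\xi|^2}+\av{\xi\cdot U\xi}\nonumber\\
&=\tfrac12\av{({\rm div}\,\xi+2b\cdot\xi)^2}+\tfrac14\sum_{ij}\av{(\partial_i\xi_j-\partial_j\xi_i)^2}.
\label{form}
\end{align}
Let $T\ge0$ be the Friedrichs extension of $L(-\cG+U)$. This is the operator of Helffer and Sj\"ostrand \cite{interface}.

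If $\psi_m$ has excitation energy $\omega_m$, then $\nabla(\psi_m/\psi)$ is an eigenvector of $T$ with eigenvalue $L\omega_m$ \cite{dom}. Put $\ff_j=f(x_j/L)$ and $J=\frac12\sum_j\{\ff_j,-i\partial_j\}$. Then $J_{m0}=\frac i2\av{\ff\cdot\nabla(\psi_m/\psi)}$, so the weight of $\ff$ on this eigenvector is $2|J_{m0}|^2/N\omega_m$. Since $\ff$ has no curl, these weights exhaust its value of (\ref{form}), and the rest of $\ff$ lies in the kernel of $T$. The Kubo formula at $z=\eta>0$ thus becomes
\begin{equation}
G_L[f,f]=\frac1{\eta L}\Big[\av{|\ff|^2}-\sum_m\frac{2\omega_m|J_{m0}|^2}{\omega_m^2+\eta^2/L^2}\Big]
=\frac{\eta N}{L}\,{\cal R}_L,\qquad {\cal R}_L=\big(\ff,(\eta^2+T^2)^{-1}\ff\big).
\label{kubo}
\end{equation}
This expression is analytic and locally bounded for ${\rm Re}\,z>0$, and $G_L$ is symmetric in $f$ and $g$. By Vitali's theorem and polarization, (\ref{main}) follows if we show that
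\begin{equation}
\lim_{L\to\infty}{\cal R}_L=\sup_q{\cal I}[q],\qquad
{\cal I}[q]=\frac1\cN\int\Big(2f\,{\rm Re}\,q-\frac{\eta^2}{n}|q|^2-S|q'|^2\Big)dX .
\label{goal}
\end{equation}

Call $\xi_j(t)$ admissible if it is bounded, stationary in $j$ and $t$, non-anticipating, and has $\dot\xi\in L^2$. Put $D\xi=L(\dot\xi+U\xi)$. For a smooth $\theta(x)$ of compact support, stationarity of $\av{\theta^\dagger\xi}$ and It\^o's formula give
\begin{equation}
(T\theta,\xi)=(\theta,D\xi).
\label{pair}
\end{equation}
Hence the bounded field $\av{\xi|x(0)}$ lies in the domain of $T$ \cite{dom}, with $T\av{\xi|x(0)}=\av{D\xi|x(0)}$, and (\ref{pair}) extends to that whole domain. Stationarity of $\av{\xi^\dagger U\xi}$ and the second equation in (\ref{ric}) give
\begin{equation}
\|(D+i\eta)\xi\|^2=\|L\dot\xi+i\eta\xi\|^2+L^2(\xi,W''\xi).
\label{iso}
\end{equation}
The unknown nonlocal matrix $U$ has disappeared from the right side, which we can therefore evaluate from the local states.

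We first prove the lower bound in (\ref{goal}). Taking $\theta=(T-i\eta)^{-1}\ff$ in (\ref{pair}) gives $(\ff,\xi)=(\theta,(D+i\eta)\xi)$ and $\|\theta\|^2={\cal R}_L$. Hence
\begin{equation}
{\cal R}_L\ge2\,{\rm Re}(\ff,\xi)-\|(D+i\eta)\xi\|^2 .
\label{var}
\end{equation}
For a real $C^1$ function $q$, put $h=\ell q$ and choose
\[
\xi_j=h(\tilde x_j/L)+\frac1L\sum_i\chi_i(\tilde x_j/L)\,\tau^j\varphi_i,\qquad \tilde x_j(t)=\int_{t-1}^tx_j(t')\,dt' .
\]
Here $\chi_i$ is a finite smooth partition of unity, and the $\varphi_i$ are as in (i). In the local limit, $(L\dot\xi_0,L\Delta\xi_0)$ tends to the closed pair
\[
(A,F)=h'(X)\Big(x_0(0)-x_0(-1),\int_{-1}^0y\,dt\Big)+\sum_i\chi_i(X)\,(\dot\varphi_i,\Delta\varphi_i),
\]
whose means at given $X$ are $(0,\ell h')$. The contribution of the pair of particles $(0,r)$ to the last term of (\ref{iso}) is the average of
\[
L^2v''\,(\kappa_r\xi_r-\kappa_0\xi_0)^2+Lv'\,(\kappa_r'\xi_r^2-\kappa_0'\xi_0^2),\qquad \kappa_j=\kappa(x_j/L).
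\]
This expression tends to $v''(\kappa F_r+\kappa'Y_rh)^2+v'(\kappa''Y_rh^2+2\kappa'hF_r)$, which equals $a_rF_r^2+2\beta_rF_rh+\gamma_rh^2$. Its average is $O(r^{-\nu})$ uniformly in $L$. Thus $\|D\xi\|^2$ tends to the functional in (\ref{cell}), averaged over $X$.

By (i), at each $X$ some $\varphi$ nearly attains the infimum, and by continuity it does so in a neighborhood. The functional is convex, so a partition of unity preserves this property. The limit of $\|D\xi\|^2$ can therefore be made arbitrarily close to $\cN^{-1}\int nM(h,\ell h')\,dX$.

To evaluate this integral, note that $\cE+P\ell=\mu$ implies $\partial_X\cE=-P'\ell$. Differentiate this relation and $\partial_\ell\cE=-P$ along the profile. By (\ref{hess}), the vector $(1,\ell')$ has $M=-P''\ell-2P'\ell'$, and its bilinear pairing with $(0,1)$ is $-P'$. Since $(h,\ell h')=\ell q\,(1,\ell')+(0,\ell^2q')$, we obtain
\begin{equation}
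n\,M(h,\ell h')=S\,q'^2-(P'\ell^2q^2)' .
\label{square}
\end{equation}
The last term integrates to zero. Equation (\ref{var}) now gives $\liminf{\cal R}_L\ge\sup{\cal I}$.

The case $q=1$ of (\ref{square}) is the key to the opposite inequality. It describes sliding, in which each particle advances by the local spacing. For every $\delta>0$ we have found a real admissible field $s$ such that, for large $L$,
\begin{equation}
\|Ds\|\le\delta,\qquad c\le s_j\le C,\qquad s_0-\ell(x_0/L)\to0\ \text{ in }L^2,
\label{slide}
\end{equation}
with $c$ and $C$ independent of $\delta$. In other words, the contacts do not pin the liquid at frequencies of order $1/L$. The field $\hat s=\av{s|x(0)}$ obeys the same bounds, with $\|T\hat s\|\le\delta$ and $\|s-\hat s\|\to0$.

We combine this with a sign property that survives the loss of convexity. All mixed derivatives of $W$ are nonpositive, and the ordered region is closed under componentwise maximum and minimum. Hence every factor in the Trotter formula for $e^{-t{\cal H}}1$ is log-supermodular. Products, marginals and limits preserve this property \cite{kr}, so $U_{ij}\le0$ for $i\ne j$. The middle expression in (\ref{form}) therefore does not increase when $\xi_j$ is replaced by $|\xi_j|$. By the Beurling-Deny criterion \cite{rs}, $e^{-tT}$ preserves positivity.

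Fix $\varepsilon>0$ and put $\theta=(T+\varepsilon-i\eta)^{-1}\ff$. By the spectral theorem, ${\cal R}_L\le(1+\varepsilon/\eta)^2\|\theta\|^2$. In what follows, constants may depend on $\varepsilon$ and $\eta$ but not on $\delta$, and $L$ is large. Componentwise,
\[
|\theta|\le C(T+\varepsilon)^{-1}\hat s=\frac C\varepsilon\big[\hat s-(T+\varepsilon)^{-1}T\hat s\big].
\]
Thus $\theta$ is within $O(\delta)$ in norm of a field $\theta'$ bounded by a constant. For any admissible $q_j$,
\begin{equation}
D(sq)_j=q_j(Ds)_j+L\Big[s_j\dot q_j+\sum_{k\ne j}|U_{jk}|\,s_k\,(q_j-q_k)\Big].
\label{markov}
\end{equation}
Let $q$ be the stationary solution, integrated from the infinite past, of $L[\cdots]+(\varepsilon+i\eta)s_jq_j=\theta'_j$. The bracket generates a Markov evolution, so $|q_j|\le\varepsilon^{-1}\sup|\theta'/s|\le C$. Hence $\xi=sq$ is admissible, and
\[
(D+\varepsilon+i\eta)\xi=\theta+O(\delta).
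\]
By (\ref{pair}), $(\ff,\xi)=\|\theta\|^2+O(\delta)$.

Equation (\ref{markov}) also gives the pointwise inequality $D(s|q|^2)\le2\,{\rm Re}\,q^*D\xi-|q|^2Ds$. Multiply it by $\hat s$ and average. The left side is $O(\delta)$ by (\ref{pair}). Since $\|s-\hat s\|\to0$, we get ${\rm Re}(\xi,D\xi)\ge-C\delta$. Therefore $\|(D+i\eta)\xi\|^2\le\|\theta\|^2+C\delta$, and
\begin{equation}
\|\theta\|^2\le2\,{\rm Re}(\ff,\xi)-\|(D+i\eta)\xi\|^2+C\delta .
\label{back}
\end{equation}
So (\ref{var}) is nearly saturated by a field that is bounded uniformly in $L$.

For such a field we can remove the nonconvex terms. Substituting $\xi=sq$ in (\ref{iso}) gives the exact identity
\begin{align}
\|(D+i\eta)(sq)\|^2&=Q_\eta[q]+\big(Ds,D(s|q|^2)\big),\label{gs}\\
Q_\eta[q]&=\av{s_0^2|L\dot q_0+i\eta q_0|^2}+L^2\sum_r\av{\kappa_0\kappa_rv''\,s_0s_r|q_r-q_0|^2}.\nonumber
\end{align}
To bound the last term in (\ref{gs}), consider the real admissible $w$ with $|w_j|\le\frac12$ and $Q_0[w]\le Q$. This class is closed under squaring, and the supremum $\Gamma$ of $\|D(sw)\|$ over it is finite for fixed $L$. By (\ref{gs}), $\Gamma^2\le Q+\delta\Gamma$, so $\Gamma\le\sqrt Q+\delta$. Applying this to a fixed multiple of $|q|^2$, we find that the last term is at most $C\delta(\sqrt{Q_\eta[q]}+1)$ in magnitude. Since the left side of (\ref{gs}) is bounded, so is $Q_\eta[q]$, and the two differ by $O(\delta)$.

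It remains to take the limit of $Q_\eta$. The fields $A^L=L\dot q_0+i\eta q_0$ and $F^L=L\Delta q_0$ are bounded in $L^2$ and $L^{3/2}$, respectively. They obey $\dot F^L=\Delta A^L-i\eta F^L/L$. Take a subsequential limit in law of $q$, $F^L$ and $\int A^Ldt$, jointly with the local state. The limit $q_\infty$ of $q$ is invariant under shifts, and we put $\hat q(X)=\av{q_\infty|X}$. Conditioning the other two limits on $X$ and $B$ gives a closed pair $(A,F)$. It is non-anticipating, because future increments of $B$ are independent of the past. For smooth $\chi$, stationarity gives
\begin{align*}
\av{\chi(x_0/L)F^L}&=L\av{[\chi(x_{-1}/L)-\chi(x_0/L)]q_0}\to-\av{\chi'\ell\hat q},\\
\av{\chi(x_0/L)L\dot q_0}&=-\av{(\chi'b_0+\chi''/2L)q_0}\to0 .
\end{align*}
Here we used the invariance of $q_\infty$, together with $\bar y=\ell(X)$ and $\bar\alpha=0$. Since $X$ has density $n/\cN$, these relations say that $\av{F|X}=\ell\hat q'$ and $\av{A|X}=i\eta\hat q$. Fatou's lemma, Jensen's inequality and (\ref{cell}) now yield
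\[
\liminf Q_\eta\ge\Big\langle\ell^2\Big(|A|^2+\sum_ra_r|F_r|^2\Big)\Big\rangle
\ge\frac1\cN\int\Big(\frac{\eta^2}n|\hat q|^2+S|\hat q'|^2\Big)dX .
\]
Also $(\ff,\xi)\to\cN^{-1}\int f\hat q\,dX$. Hence (\ref{back}) gives $\limsup\|\theta\|^2\le\sup{\cal I}+C\delta$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves (\ref{goal}), and with it (\ref{main}).

To apply this result we need $K$ in the leads. Set $V=0$, and consider the family of potentials $\varrho^2v(\kappa\varrho y)$. By scaling, its energy at spacing $\ell$ is $\Phi(\varrho)=\varrho^2\cE(\varrho\ell)$. By (\ref{grad}) and (\ref{cell}), with $\varrho$ in place of $X$, we have $\Phi'(1)=\sum\av{u_\varrho}$, and $\Phi''(1)$ lies between $\sum\av{\gamma_r-\beta_r^2/a_r}$ and $\sum\av{\gamma_r}$. By (\ref{pot}), these are all bounded by a $\kappa$-independent multiple of the interaction energy, which is at most $\cE-\pi^2/6\ell^2$. The latter tends to zero as $\kappa\to\infty$, by (\ref{rods}) with $d=\kappa^{-1/2}$. Since $\ell^2\partial_\ell^2\cE=6\cE+\Phi''(1)-4\Phi'(1)$, it follows that $S\to\pi^2n$ and $K\to1$, locally uniformly in $n$.

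Now take a profile on the line in which $V$ has compact support and $\kappa(X)$ tends to a value $\kappa_\infty\le\infty$ at both ends. Close it into a ring by interpolating $\kappa$ over a unit interval, and let $\lambda\to\infty$ at fixed mean density $n_\infty$. Condition (\ref{gate}) then reads $\max V<\pi^2n_\infty^2/6$. Let $f$ and $g$ have compact support and unit integral, so that the applied voltage is one. Rescaling $X$ by $\eta$ in (\ref{goal}) gives
\[
G[f,f](\eta)=\sup_q\Big\{2\int f(X)\,q(\eta X)\,dX-\int\Big[\frac{q(X)^2}{n(X/\eta)}+S(X/\eta)\,q'(X)^2\Big]dX\Big\}.
\]
As $\eta\to0$, the source converges in $H^{-1}$ to a delta function. The coefficients are bounded above and below, and they converge almost everywhere to their values in the leads. The maximizer therefore converges in $H^1$ to that of the uniform problem. With polarization we get
\begin{equation}
\lim_{\eta\to0}\,\lim_{\lambda\to\infty}\,\lim_{L\to\infty}G_L[g,f](\eta)=K_{\rm lead}\,\frac{e^2}h ,
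\label{dc}
\end{equation}
where $K_{\rm lead}=1$ if $\kappa_\infty=\infty$.

Kawabata's renormalization can be carried out in the same system. In (\ref{main}) the current is $zq$ and the induced density is $\delta n=-q'$, where $(z^2/n-\partial_XS\partial_X)q=f$. The interaction part of the induced chemical potential is $(S-\pi^2n)\delta n$, so the renormalized field is $f_{\rm ren}=f-\partial_X[(S-\pi^2n)\delta n]$. Its coupling is fixed by the equation of state, with no adjustable parameter. We then have $(z^2/n-\pi^2\partial_Xn\partial_X)q=f_{\rm ren}$. On the line, the kernel relating the current to $f_{\rm ren}$ is
\[
\frac1{2\pi}\exp\Big(-z\Big|\int_X^{X'}\frac{dX''}{\pi n(X'')}\Big|\Big),
\]
which tends to $1/2\pi$ as $z\to0$, whatever the interaction in the leads.

Thus both the conductance between asymptotically free leads and the conductance referred to the renormalized field are
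\begin{equation}
G=e^2/h ,
\end{equation}
in the order of limits shown in (\ref{dc}) \cite{scope}. For the microscopic Hamiltonians (\ref{ham})--(\ref{gate}), this holds at every coupling strength, with all large-momentum scattering retained in the wire and at the contacts.

\begin{thebibliography}{99}
\bibitem{reg} Fix $N$ and let $y_*$ be the smallest gap. The Harnack and Schauder estimates, on balls whose radius is a small multiple of $y_*^{\nu/2}$, bound every derivative of $\ln\psi$ by a power of $1/y_*$. By (\ref{mom}), these derivatives have all moments. Cutoffs at the walls therefore leave no boundary terms, the diffusion does not reach the walls, and the stochastic integrals used here are martingales. The weighted estimate following (\ref{addrem}) also applies to excited states. With interior regularity, it shows that $\psi_m$ and $\nabla\psi_m$ remain square integrable after division by any power of $y_*$.
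\bibitem{dom} If $\xi/y_*$ and the distribution $(-\cG+U)\xi$ are in $L^2(\psi^2)$, then $\xi$ is in the domain of $T$. Indeed, the form (\ref{form}) of $\chi\xi$ equals $\av{\chi^2\xi\cdot(-\cG+U)\xi}+\frac12\av{|\nabla\chi|^2|\xi|^2}$. Take for $\chi$ the difference of two wall cutoffs, with $|\nabla\chi|\le C/y_*$. This shows that the cut-off fields are Cauchy in the form norm. For the eigenvectors we also use $\nabla\cG=(\cG-U)\nabla$.
\bibitem{scope} The result concerns linear response at zero temperature and a single spin species. It does not cover spin exchange, for which $2e^2/h$ is expected, or potentials outside (\ref{pot}). Nor does it cover zero frequency at fixed $L$, where residual backscattering at the contacts is expected to matter \cite{janzen}.
\end{thebibliography}

\end{document}
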